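\documentclass[aps,prd,preprint,nofootinbib,showkeys]{revtex4}
\usepackage{bm,amssymb,amsmath}

\begin{document}

\title{How many couplings can be free in an analytically solvable $N$-body harmonic oscillator Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The frequencies of the translation-invariant $N$-body harmonic oscillator are fixed by the eigenvalues of a symmetric matrix $\mathbb{J}$ of order $N-1$. For arbitrary masses, analytical energies are known under linear relations between the couplings that leave $N-1$ parameters free. We determine the largest possible number of free parameters up to an additive constant. For $N\ge 9$ and any masses, we give the energies of a family with $4N-18$ parameters, and we prove that no linear family with more than $4N-10$ parameters is solvable by radicals. The bound follows from a general theorem: if the eigenvalues of a linear space of real symmetric matrices are expressible by radicals, its elements are determined by their action on four vectors.
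\keywords{$N$-body harmonic oscillator Hamiltonian, solvability by radicals}
\end{abstract}

\maketitle

Consider $N$ particles in $D$ dimensions, with masses $m_i$, governed by
\begin{equation}\label{H}
H_\textrm{ho}=\sum_{i}\frac{\bm p_i^2}{2m_i}-\frac{\bm P^2}{2M}+\sum_i k_i(\bm r_i-\bm R)^2+\sum_{i<j}g_{ij}(\bm r_i-\bm r_j)^2,
\end{equation}
where $M$, $\bm P$ and $\bm R$ are the total mass, total momentum and center of mass. Each Cartesian component of $(\bm r_i-\bm R)_i$ lies in the space $\mathcal E=\{f\in\mathbb R^N:\sum_i m_if_i=0\}$, of dimension $n=N-1$, which we equip with the scalar product $\sum_i m_if_if'_i$. In an orthonormal basis, such as normalized Jacobi coordinates, the potential is a quadratic form $\langle f,\mathbb Jf\rangle$. If the eigenvalues $d_i$ of $\mathbb J$ are positive, the energies are \cite{silv10} ($\hbar=1$)
\begin{equation}\label{E}
E_\textrm{ho}=\sum_{i=1}^{N-1}\sqrt{2d_i}\;Q_i,
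\end{equation}
with $Q_i=2n_i+l_i+D/2$, or $Q_i=n_i+1/2$ when $D=1$.

The forms $(f_i-f_j)^2$ are a basis of the quadratic forms on $\mathcal E$, so every real symmetric $\mathbb J$ occurs, whatever the masses. Linear relations between the couplings, with coefficients that may depend on the masses, select a linear space $V$ of such matrices. The number of independent parameters is $\dim V$. We call $V$ \emph{solvable} if the eigenvalues are expressible by radicals in these parameters, that is, if $\det(z-\mathbb J)$ has a solvable Galois group over the field of complex rational functions on $V$. Let $s(N)$ be the largest dimension of a solvable space.

The whole problem is solvable for $N\le5$ \cite{silv10}. For larger $N$, solutions are available for sets of identical particles \cite{silv10,hall79,sema20}. Willemyns and Semay \cite{will21} treated arbitrary masses and found that $k_i=\rho\,m_i$ and $g_{ij}=g_{1j}m_i/m_1$ make $\mathbb J$ diagonal, which gives a solvable space of dimension $N-1$. This is optimal if the $d_i$ are to be linear in the couplings, since the matrices must then commute \cite{motz52}. Allowing diagonal blocks of order up to four gives at most $5(N-1)/2$ parameters. In other settings, Galois obstructions have been found for the spectra of particular graphs \cite{bann14}, and the maximal dimension is known for matrix spaces with few distinct eigenvalues \cite{omla22}. We know of no earlier subquadratic bound on $s(N)$.

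We prove below that
\begin{equation}\label{main}
4N-18\;\le\; s(N)\;\le\;4N-10\qquad(N\ge9).
\end{equation}
The upper bound holds for all $N\ge5$ and is attained at $N=5$. We first construct the family that gives the lower bound.

Choose any five particles, labeled $a,b$, and call them the core. Let $M_C$ be their total mass, and label the other particles $r,s$. Take numbers $\beta$, $\gamma$ and $h_{as}$, subject only to $\sum_a h_{as}=0$ for each $s$. With $h_a=\sum_s h_{as}$, set $k_i=\rho\,m_i$ and
\begin{equation}\label{fam}
g_{rs}=\beta m_rm_s,\qquad g_{as}=\beta m_am_s+h_{as},\qquad
g_{ab}=(\beta+\gamma)m_am_b-\frac{h_am_b+h_bm_a}{M_C}.
\end{equation}
In terms of $x_i=f_i-\sum_a m_af_a/M_C$, expanding the squares gives
\begin{equation}
\langle f,\mathbb Jf\rangle=\kappa\sum_i m_if_i^2+\gamma M_C\sum_a m_ax_a^2-2\sum_{a,s}h_{as}x_ax_s,\qquad \kappa=\rho+\beta M.
\end{equation}
The last term of $g_{ab}$ has canceled the term $\sum_a h_ax_a^2$ produced by $g_{as}$. Since $\rho$ only shifts $\beta$, there are $4(N-5)+2=4N-18$ independent parameters.

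Split $\mathcal E$ orthogonally into the vectors that vanish outside the core (dimension 4) and those that are constant on it (dimension $N-5$). The $x_a$ form the first component of $f$, and the $x_s$ depend only on the second. Hence
\begin{equation}
\mathbb J=\begin{pmatrix}(\kappa+\gamma M_C)\,I_4&X\\ X^T&\kappa\, I_{N-5}\end{pmatrix}.
\end{equation}
On the second subspace, the linear form $\sum_s c_sx_s$ has squared norm $\sum_s c_s^2/m_s+(\sum_s c_s)^2/M_C$. The eigenvalues $\sigma_1,\dots,\sigma_4$ of $XX^T$ are therefore the roots of the quartic $\sigma^{-1}\det(\sigma-\mathbb S)$, where
\begin{equation}
\mathbb S_{ab}=\frac1{\sqrt{m_am_b}}\left(\sum_s\frac{h_{as}h_{bs}}{m_s}+\frac{h_ah_b}{M_C}\right)
\end{equation}
has the null vector $(\sqrt{m_a})$. The singular value decomposition of $X$ reduces $\mathbb J$ to four blocks of order two and a scalar block. This standard step is known in quantum optics as the Morris--Shore transformation \cite{morr83}. It gives
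\begin{equation}\label{Efam}
E_\textrm{ho}=\sum_{\nu=1}^4\sum_{\pm}\sqrt{2\kappa+\gamma M_C\pm\sqrt{\gamma^2M_C^2+4\sigma_\nu}}\;Q_{\nu\pm}+\sqrt{2\kappa}\sum_{i=9}^{N-1}Q_i .
\end{equation}
The system is bound when $\kappa>0$ and all $\sigma_\nu<\kappa(\kappa+\gamma M_C)$. All $g_{ij}$ are positive if $\beta>0$ and $\gamma$, $h_{as}$ are small. This proves the lower bound in (\ref{main}).

The upper bound rests on the following statement. Its proof does not use the physical notation, whose letters are reused.

\medskip\noindent\textbf{Theorem.} \emph{If $V$ is a solvable linear space of real symmetric matrices of order $n$, there are $v_1,\dots,v_4\in\mathbb R^n$ such that no nonzero $B\in V$ annihilates all four.}\medskip

The conclusion is an open condition on the $v_l$, so for $n\ge4$ they can be taken independent. The injective map $B\mapsto(Bv_l)_l$ then has its image in the subspace defined by the six independent relations $v_l\cdot Bv_m=v_m\cdot Bv_l$. Thus $\dim V\le4n-6=4N-10$.

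We identify the Galois group with the monodromy group, formed by the permutations of the distinct roots along loops of complex parameters \cite{harr79}. It is transitive on the roots of each irreducible factor. A connected complex manifold stays connected when a proper analytic subset is removed, and paths are tacitly perturbed to avoid discriminants.

For a subspace $K$, let $B_K$ be the diagonal block of $B$ on $K$, and let $V_K=\{B_K:B\in V\}$. If $V$ is solvable and $K=\ker A$ with $A\in V$, then \emph{$V_K$ is solvable}. Indeed, the eigenvalues of $B_K$ are the finite limits of those of $B+\tau A$ as $\tau\to\infty$. A loop of matrices $B$ gives a loop $B+\tau A$ with $\tau$ large, so the group of $V_K$ is a quotient of a subgroup of the group of $V$.

Three lemmas are needed. The first concerns finite groups, the second applies it to the monodromy, and the third allows an induction on $n$.

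\medskip\noindent\textbf{Lemma 1.} \emph{Let $G$ be a solvable transitive permutation group on a finite set $\Delta$. Let $T_1\subseteq T_2\subseteq T_3$ be nonempty subsets with pointwise stabilizers $P_1,P_2,P_3$. Suppose that $T_2$ meets every orbit of $P_1$ and $T_3$ meets every orbit of $P_2$. If an orbit $T'$ of some subgroup of $G$ meets every orbit of $P_3$, then $T'=\Delta$.}\medskip

The proof adapts the coloring method of Seress \cite{sere96} and uses three published results.
\begin{itemize}
\item[(i)] A solvable primitive permutation group of degree at least 10 has a subset with trivial stabilizer \cite{gluc83}.
\item[(ii)] A solvable permutation group admits a coloring with at most five colors that only the identity preserves \cite{sere96}.
\item[(iii)] A solvable primitive subgroup of $GL(e,p)$, $p$ prime, has a pair of vectors fixed only by the identity, except possibly for subgroups of $GL(6,2)$ with a normal subgroup $3^{1+2}$ and subgroups of $GL(4,3)$ with a normal subgroup $Q_8\circ Q_8$ (Theorem 3.4 of \cite{dolf08}). The other exceptions listed there have $e=2$, where a basis is such a pair.
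\end{itemize}
In steps (a) and (b), $H\supseteq P\supseteq Q$ are solvable groups, which we replace by their images in the action considered.

(a) \emph{Let $H$ be transitive on a finite set. If every 2-coloring has an $H$-translate fixed by $P$, and every 3-coloring has a $P$-translate fixed by $Q$, then $Q$ acts trivially.}

Suppose first that $H$ is primitive. In degree at least 10, $P$ is trivial by (i). In lower degree, $H$ is an affine group, and $P$ fixes a point, as seen by coloring one point differently from the rest. So $P$ lies in $GL(1,p)$, $GL(2,p)$ or $\Gamma L(1,8)$. In each case some two points are fixed only by the identity of $P$. Giving them one color each, and the other points the third, shows that $Q$ is trivial.

If $H$ is imprimitive, take a system of nontrivial blocks. Copy a coloring of a block $b$ onto the translates of $b$ by elements of $H$. Any $H$-translate of the result induces on $b$ a translate of the original coloring by the stabilizer $H_b$. The same holds with $P$ in place of $H$. So $H_b,P_b,Q_b$ satisfy the hypotheses on $b$, and by induction $Q_b$ is trivial on $b$. Since $|b|\ge2$, the 3-colorings of a block have at least six different lists of color counts. They can therefore encode any 5-coloring of the set of blocks. By (ii), $Q$ fixes every block, which proves (a).

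(b) \emph{Let $H$ act linearly and irreducibly on a finite vector space $X$ over $\mathbb F_p$. If every $H$-orbit contains a vector fixed by $P$, and every $P$-orbit contains a vector fixed by $Q$, then $Q$ acts trivially.}

Every pair of vectors has an $H$-translate fixed by $Q$: move the first vector with $H$, then the second with $P$. For primitive $H$, only the two exceptions in (iii) remain. In these, the normal subgroup preserves a nondegenerate form that is unique up to a scalar, Hermitian on $\mathbb F_4^3$ or quadratic on $\mathbb F_3^4$. Thus $H$ preserves the form up to scalars and field automorphisms, and $P$ fixes both a nonzero isotropic vector $x$ and a nonisotropic vector $y$.

In the Hermitian case, the $\mathbb F_4$-linear elements of $P$ have the form $e\mapsto e+c\langle e,z\rangle z$, where $z$ spans $\{x,y\}^\perp$. Unitarity leaves at most three values of $c$, so $|P|\le6$. In the quadratic case, $P$ acts faithfully by isometries on $y^\perp$ and fixes a nonzero vector there. The group $O(3,3)$ has order 48 and nonzero orbits of lengths 6, 8 and 12, so $|P|\le8$. In both cases $Q$ has at most three conjugates in $P$. If $Q$ were nontrivial, their fixed spaces would have index at least three and would share the origin. They could not cover $X$, contrary to the hypothesis.

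If $H$ is imprimitive, write $X=\bigoplus_a X_a$, where $H$ permutes the summands transitively and $H_a$ is irreducible on $X_a$. Copying a vector into the other summands, as in (a), shows that $H_a,P_a,Q_a$ satisfy the hypotheses on $X_a$. By induction $Q_a$ is trivial on $X_a$. Moreover $|X_a|\ge3$, since otherwise $H$ would fix the sum of the nonzero vectors of the summands. As $P_a$ fixes zero and a nonzero vector, it has at least three orbits on $X_a$. Now encode the 2-colorings of the summands by zero and nonzero components. Encode their 3-colorings by three $P$-orbits of components, chosen for each $P$-orbit of summands. By (a), $Q$ fixes every summand, which proves (b).

(c) Take a maximal chain of blocks $\Delta_0\subset\dots\subset\Delta_r=\Delta$, where $\Delta_0$ is a point of $T_1$. Let $X$ be the set of translates of $\Delta_{j-1}$ inside $\Delta_j$. The stabilizer of $\Delta_j$ is solvable and primitive on $X$. So $X$ is a vector space on which the stabilizer $H\supseteq P_1$ of $\Delta_{j-1}$ acts linearly and irreducibly. A block meeting $T_k$ is fixed by $P_k$, so (b) applies with $P=P_2$ and $Q=P_3$. Hence $P_3$ fixes every member of $X$, and $T'$ meets them all.

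If $T'$ is a union of translates of $\Delta_{j-1}$, it therefore contains $\Delta_j$. Being an orbit, it is then a union of translates of $\Delta_j$. Induction on $j$ proves Lemma 1.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $V$ be solvable and contain the identity $I$. Let $A(v_1,\dots,v_4)\in V$ be a real polynomial function of four vectors of $\mathbb R^n$ that annihilates each of its arguments. If $A$ is positive semidefinite on a nonempty open set, then $A=0$.}\medskip

Suppose not, and take a value of $-A$ with a negative eigenvalue. Some monic irreducible factor $p(z;B)$ of $\det(z-B)$ has the least eigenvalue of $B$ as a root on real open sets arbitrarily close to this value. Thus the roots of $p(z;A)$ do not all vanish identically. Let $\mu$ be the multiplicity of $p$ in the determinant, $\Delta$ its set of roots, and $G$ its monodromy group.

Choose a box $O_1\times\dots\times O_4$ on which $A\ge0$. For $1\le k\le4$ and $w=(v_1,\dots,v_k)$, let $A_k(w)$ be the integral of $A$ over the last $4-k$ factors of the box. Put $A_0=I$. For $k\le3$ and $w\in O_1\times\dots\times O_k$, we have $A_k(w)\ge0$ and
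\begin{equation}\label{nest}
A_{k+1}(w,v)\,v=0,\qquad A_{k+1}(w,v)\,\ker A_k(w)=0 .
\end{equation}
The second relation follows from positivity for $v\in O_{k+1}$, and extends to all $v$ because it is polynomial.

Let $p_k(z;w,B)$ be the leading coefficient in $\tau$ of $p(z;B+\tau A_k(w))$. Call a complex pair $(w,B)$ \emph{regular} if the degree of $p_k$ in $z$, its number of distinct zeros, and the degree in $\tau$ of the discriminant of $p(z;B+\tau A_k(w))$ are all maximal. The zeros of $p_k$ are then the finite limits of the roots as $\tau\to\infty$. The triples $(w,B,\tau)$ with $(w,B)$ regular and $|\tau|$ above a suitable continuous bound form a connected region $\mathcal N_k$. Continuation within $\mathcal N_k$ preserves the set of roots that tend to \emph{simple} zeros of $p_k$. This defines a subset $T_k\subseteq\Delta$ up to the action of $G$, with $T_0=\emptyset$. We shall prove the following.

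\smallskip\noindent\emph{Claim.} For $0\le k\le3$ and given $T_k$, one can choose $T_{k+1}\supseteq T_k$ and an orbit $T'\subseteq T_{k+1}$ of a subgroup of $G$, such that $T'$ meets every orbit of the pointwise stabilizer of $T_k$.\smallskip

Lemma 1 then gives $T_4=\Delta$. All roots of $p(z;B+\tau A)$ stay bounded as $\tau\to\infty$, so all roots of $p(z;A)$ vanish identically, which is the desired contradiction.

To prove the claim, fix a countable algebraically closed field over which all these polynomials are defined. A point of an irreducible variety is \emph{generic} if it lies on no proper subvariety defined over this field. All generic points satisfy the same polynomial relations over it.

\emph{Step 1: any chosen root can be kept bounded.} Consider the data $(w,u,B,\lambda,y)$, where $w$ consists of $k$ vectors, $u$ is a vector, $p(\lambda;B)=0$ and $By=\lambda y$. Over a Zariski-open part of the hypersurface $p=0$ they form a vector bundle, hence an irreducible variety. At a real generic point, put $C(t)=A_{k+1}(w,y+tu)$. We first show:
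\begin{quote}
$(*)$ There are $\theta\in[\pi/4,3\pi/4]$ and $\eta>0$ such that, for all small $t>0$ and all $\tau\in e^{i\theta}\mathbb R_{\ge0}$, the matrix $B+\tau C(t)$ has at most $\mu$ eigenvalues, counted with multiplicity, in the disc $|z-\lambda|<\eta$.
\end{quote}

By the choice of $p$, there are real generic points where $\lambda$ is the least eigenvalue of $B$. Let $\delta$ be the gap above it. If the disc contains $\mu+1$ eigenvalues $z_j$, Schur triangularization provides orthonormal vectors $e_j$ with
\begin{equation}
\sum_{j=1}^{\mu+1}(z_j-\lambda)=\sum_j e_j^\dagger(B-\lambda)e_j+\tau\sum_j e_j^\dagger C(t)e_j .
\end{equation}
Both sums on the right are real, and the first is at least $\delta$. Multiplying by $e^{-i\theta}$ and taking imaginary parts gives $(\mu+1)\eta\ge\delta\sin\theta$. At such points, $(*)$ therefore holds for every $\theta\in[\pi/4,3\pi/4]$ when $\eta$ is small.

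To pass to the other generic points, write
\begin{equation}
\det\big(\lambda+z-B-\tau C(t)\big)=\sum_j q_j(\tau,t)\,z^j .
\end{equation}
By Hurwitz's theorem, applied to the normalized polynomials, the existence of $\eta$ is equivalent to a uniform bound $\max_j|q_j|\le c\max_{j\le\mu}|q_j|$. Factor each nonzero $q_j$ as $c_j(t)\prod_\nu(\tau-\tau_\nu(t))$, with Puiseux series $\tau_\nu$. If $\theta$ avoids their finitely many limiting arguments, then $|\tau-\tau_\nu|$ is uniformly comparable to $\max(|\tau|,|\tau_\nu|)$. Hence $|q_j|$ is uniformly comparable to the largest $|\tau|^at^b$ among the monomials $\tau^at^b$ that occur in it. For such $\theta$, the bound depends only on which monomials occur. They are the same at all generic points, and $(*)$ follows.

Next, the matrix $Y=B-\lambda+\tau C(t)$ sends $y+tu$ to $t(B-\lambda)u=O(t)$. The anti-Hermitian part of $e^{-i\theta}Y$ is bounded, so the off-diagonal entries of its Schur form are bounded. If all its eigenvalues have modulus at least $\epsilon$, with $\epsilon\le1$, then $\|Y^{-1}\|=O(\epsilon^{-n})$, as in \cite{henr62}. Consequently $B+\tau C(t)$ has an eigenvalue within $O(t^{1/n})$ of $\lambda$, uniformly on the ray.

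A root of $p$ is an eigenvalue of multiplicity at least $\mu$. By $(*)$, the root that starts from $\lambda$ at $\tau=0$ is the only eigenvalue in the disc for as long as it stays there. It therefore remains within $O(t^{1/n})$ of $\lambda$ on the whole ray, and tends to a simple zero of $p_{k+1}(z;w,y+tu,B)$.

This zero belongs to an irreducible factor $g$ of $p_{k+1}$, of multiplicity one. The factor is characterized by the vanishing at $z=\lambda$ of the lowest nonzero coefficient in $t$ of $g(z;w,y+tu,B)$. So it is the same factor at all real generic points. Over $\mathcal N_{k+1}$, let $T'\subseteq T_{k+1}$ be the set of roots tending to zeros of $g$. Since $g$ is irreducible, $T'$ is one orbit of the monodromy of $\mathcal N_{k+1}$.

\emph{Step 2: the roots in $T_k$ can be held in place.} Fix a real generic $(w,B)$ with $w$ in the box, and let $K=\ker A_k(w)$. Draw small disjoint discs centered at the eigenvalues of $B_K$, and mark those whose center is a simple zero of $p_k(z;w,B)$. Consider
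\begin{equation}
L(v,s,\tau)=B+sA_k(w)+\tau A_{k+1}(w,v).
\end{equation}
Let $v$ be real, $\mathrm{Re}\,s\ge s_0$, $|\mathrm{Im}\,s|\le1$, and let $\tau$ be zero or have argument $\theta\in[\pi/4,3\pi/4]$. By (\ref{nest}), the last two terms annihilate $K$. On a unit vector orthogonal to $K$, the expectation value of their sum has modulus at least $c(\mathrm{Re}\,s-1)$, with $c>0$ independent of $v$ and $\tau$. This is again seen by multiplying by $e^{-i\theta}$ and taking the imaginary part. For bounded $z$ and large $s_0$, the Schur complement then expresses $\det(z-L)$ as a nonvanishing factor times
\begin{equation}\label{schur}
\det\big(z-B_K+O(1/\mathrm{Re}\,s)\big).
\end{equation}
Choose a large integer $s_0$, independently of $v$ and $\tau$, so that no eigenvalue lies on the boundary of a disc. By continuity from $\tau=0$, $s\to\infty$, each marked disc contains exactly one root of $p(z;L)$.

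Now let $\tau\to\infty$ and then $s\to\infty$, with $v$ real and generic. By (\ref{schur}) and the same continuity argument, the finite limits of the roots are the zeros of $p_k(z;w,B)$, with their multiplicities. So the leading coefficient in $s$ of $p_{k+1}(z;w,v,B+sA_k(w))$ is proportional to $p_k(z;w,B)$. This is a polynomial identity in $v$, and it holds for complex $v$ too.

Let $\mathcal R$ be the connected region where $v$ is complex and outside a suitable hypersurface, $|s|$ is large in terms of $v$, and $|\tau|$ is large in terms of $v$ and $s$. It lies in $\mathcal N_{k+1}$. By the identity just obtained, each marked disc contains exactly one root throughout $\mathcal R$, and that root belongs to $T_{k+1}$.

\emph{Step 3: conclusion.} Identify $\Delta$ with the roots at $B_0=B+s_0A_k(w)$, in such a way that $T_k$ is the set of roots in the marked discs. The pair $(w,B_0)$ is generic. Fix an endpoint in $\mathcal R$. Given $\lambda\in\Delta$, choose real $y,u$ making $(w,u,B_0,\lambda,y)$ generic, and put $v=y+tu$ with $t>0$ small and rational. Then $(w,v,B_0)$ is generic as well.

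Define a path $\ell_\lambda$ of matrices $L$ in three stages. First move $\tau$ from zero far out along the ray of Step 1, with $s=s_0$. Then, staying in $\mathcal N_{k+1}$ with $\tau$ on this ray, increase $s$ within the strip $|\mathrm{Im}\,s|\le1$ until $\mathcal R$ is reached. Finally go to the endpoint within $\mathcal R$.

By Step 1, $\ell_\lambda$ carries $\lambda$ into $T'$. By Step 2, every root of $T_k$ stays in its own disc. Use one of these paths, $\ell$, to carry $T_{k+1}$ and $T'$ back to $\Delta$. Then $T_k\subseteq T_{k+1}$, and the loop $\ell^{-1}\ell_\lambda$ fixes $T_k$ pointwise while sending $\lambda$ into $T'$. This proves the claim and Lemma 2.

The last lemma is a convex form of biduality, close to the generic strict complementarity of semidefinite programs \cite{aliz97}.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $V$ contain $I$, with $\dim V\ge2$. There is a submanifold $Z\subset V$ of positive semidefinite matrices of constant rank, and a nonzero $A_*\in Z$ with kernel $K\neq0$, with two properties. Every $B\in V$ that annihilates $K$ is a multiple of $A_*$. Every $B\in V$ with $B_K=0$ is tangent to $Z$ at $A_*$.}\medskip

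Let $\pi$ be the orthogonal projection onto $V$ for the trace scalar product. It preserves traces, so $\mathcal C=\{\pi(X):X\ge0\}$ is a closed pointed convex cone with nonempty interior in $V$. Its inward normals are positive semidefinite. Since $\mathcal C$ is semialgebraic, its boundary has a smooth open piece, away from the origin, on which the unit normal has constant matrix rank and the normal map has constant rank. After shrinking this piece, the positive multiples of its normals form a manifold $Z$. Let $A_*$ be one of the unit normals and $\Sigma$ the fiber of the normal map over it. The dimension of $\Sigma$ equals the codimension of $Z$.

For $Y\in\Sigma$, the function $\mathrm{tr}(Y\,\cdot)$ is nonnegative on $Z$ and vanishes at $A_*$. Thus $\Sigma$ lies in the normal space of $Z$ at $A_*$, and spans it by the dimension count. Each such $Y$ is $\pi(X)$ with $X\ge0$ and $\mathrm{tr}(XA_*)=0$, so $X$ is supported in $K$. In particular $K\ne0$. If $B_K=0$, then $B$ is orthogonal to $\Sigma$, hence tangent to $Z$. If $B$ annihilates $K$, then $A_*\pm\epsilon B$ are inward normals at a smooth boundary point for small $\epsilon$, hence multiples of $A_*$. This proves Lemma 3.

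\medskip
We can now prove the theorem, by induction on $n$. Adding $I$ to $V$ preserves solvability, and the case $V=\mathbb RI$ is trivial. So take $Z$, $A_*$ and $K$ from Lemma 3, and let $F=K^\perp$. The space $V_K$ is solvable. By induction, no nonzero element of $V_K$ annihilates a generic quadruple of vectors of $K$.

For $B\in V$ with $B_K=0$, let $B_{FK}:K\to F$ be its off-diagonal block, and put $\phi_B=(A_*)_F^{-1/2}B_{FK}$. These maps form a linear space $\Phi$. By Lemma 3 there is a curve $A_*+tB+t^2C+\dots$ in $Z$. Its rank is constant, so its Schur complement on $K$ vanishes. At order $t^2$ this reads
\begin{equation}
\phi_B^T\phi_B=C_K\in V_K .
\end{equation}
Suppose that every quadruple $W\in K^4$ were annihilated by a nonzero element of $\Phi$. Cramer's rule would give a nonzero polynomial solution $\phi(W)$, and $\phi(W)^T\phi(W)$ would contradict Lemma 2 for $V_K$.

Hence, for a generic $W_*\in K^4$, a matrix $B\in V$ that annihilates $W_*$ has $B_K=0$ and $\phi_B=0$. By Lemma 3, it is a multiple of $A_*$.

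Assume that the theorem fails for $V$. The linear system $BW=0$ then has a nonzero solution $B\in V$ for every quadruple $W$ in $\mathbb R^n$, and its solution space at $W_*$ is a line. Cramer's rule gives a polynomial solution $A(W)$, with $A(W_*)=A_*$, which spans the solution space near $W_*$. Let $B$ be its derivative at $W_*$ in a direction $U\in F^4$. Then
\begin{equation}\label{tan}
BW_*+A_*U=0 .
\end{equation}
Projecting on $K$ gives $B_KW_*=0$. So $B_K=0$, and $B$ is tangent to $Z$.

By (\ref{tan}), the pair $(B,U)$ is tangent at $(A_*,W_*)$ to the manifold of pairs $(A,W)$ with $A\in Z$ and $AW=0$. So is $(0,U)$ for every $U\in K^4$. The projection $(A,W)\mapsto W$ is therefore a submersion at this point, and every $W$ near $W_*$ is annihilated by an element of $Z$. It follows that $A(W)$ is semidefinite near $W_*$, and positive semidefinite by continuity. This contradicts Lemma 2, and completes the proofs of the theorem and of (\ref{main}).

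\medskip
The number four in the theorem cannot be lowered, as the space of all symmetric matrices of order four shows. The exact value of $s(N)$ within (\ref{main}) remains open, and the lower bound is not always exact. For $N=9$, the matrices
\begin{equation}
\mathbb J=\begin{pmatrix}cI_4+X&Y\\Y&cI_4-X\end{pmatrix},\qquad X=X^T,\quad Y=Y^T,
\end{equation}
have 21 parameters instead of 18. Their eigenvalues are $c$ plus or minus the four singular values of $X+iY$.

Methods such as the envelope theory \cite{sema20} approximate a general $N$-body Hamiltonian by an oscillator with adjustable couplings. For arbitrary masses, Eq.~(\ref{Efam}) provides closed-form energies with asymptotically four times as many adjustable parameters as the diagonal family of \cite{will21}, though with at most nine distinct frequencies. By (\ref{main}), no other choice of linear relations can add more than eight parameters while keeping the frequencies expressible by radicals.

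\end{document}
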